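# Reachability in Continuous Branching VASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bizière, Leroux and Sutre have proved that reachability in branching vector addition systems with states (BVASS) is decidable. The problem is Ackermann-hard, their proof gives no upper bound, and they leave the case of extended BVASS open. For sequential counter systems, the usual remedy is to let transitions fire fractionally. To our knowledge, no algorithm was known for this continuous relaxation once runs may branch.

We prove that continuous reachability is NEXPTIME-complete for BVASS, for extended BVASS, and for recursive fork-join programs. Their reachability sets are effectively definable in linear arithmetic. The upper bound rests on accelerated derivations, which we show to be sound and, at polynomial height, complete.

We also prove that the trees of counter operations that can evaluate to a given target form an effectively regular, and even $\Pi_2$-definable, language. This extends to trees the regularity theorem of Balasubramanian, Hague, Majumdar, Thinniyam and Zetzsche for words.

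## 1 Introduction

Branching VASS (BVASS) extend Petri nets with rules that add up the counters of two independent computations, so that runs become trees. They arise in linear logic [dGGS04] and in equational tree automata [VG05]. In *extended* BVASS (EBVASS), a branching rule may also pair tokens of its two arguments. Reachability in EBVASS is equivalent to satisfiability of two-variable logic on data trees [JSD16].

Reachability in BVASS was shown decidable only recently, by Bizière, Leroux and Sutre [BLS26], who leave open both its complexity and the decidability of reachability in EBVASS. Both problems inherit the Ackermann-hardness of Petri nets [CO21, Ler21]. It is therefore natural to look for overapproximations of elementary complexity.

For Petri nets, a standard overapproximation is the *continuous* semantics, where a transition may fire by any fraction $\alpha\in(0,1]$ as long as the counters stay nonnegative. Continuous reachability is P-complete for Petri nets [FH15], NP-complete with control states [BH17], and NEXPTIME-complete with a stack [BMTZ24]. It is used to prune the search in verification tools [BFHH17].

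Balasubramanian et al. [BHMTZ25] ask how far the decidability frontier for continuous counters extends, and give a very general answer: the sequences of operations that lead from one vector to another form an effectively regular language. All these results concern one vector of counters updated along a *sequence*. They do not cover branching, where each subtree has its own counters and must keep them nonnegative. We are not aware of any earlier decidability result for that case.

In this paper, we settle the branching case. We work with a model that contains continuous BVASS, continuous EBVASS, and grammars with sequential and parallel composition, and hence also continuous pushdown VASS. We prove the following.

1. Reachability is in NEXPTIME, and reachability sets are effectively definable in linear arithmetic (Theorem 6.1).
2. Reachability and coverability are NEXPTIME-hard, already for continuous BVASS with ten counters (Theorem 6.3). State reachability is PSPACE-complete (Proposition 6.4), whereas it is NP-complete for continuous pushdown VASS [BMTZ24].
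3. The trees of operations that can evaluate to a target form an effectively $\Pi_2$-definable language (Theorem 7.1). The regularity theorem of [BHMTZ25] follows as the case of unary trees.

The upper bounds of [BH17, BMTZ24] split a run into cycles or pumps. Each of these is described by the criterion of Fraca and Haddad [FH15]: a linear equation, forward firability and backward firability. We also split at a repeated state, but two obstacles appear. Pumping along single branches is not enough, even when nested to any fixed depth (Example 2.1). Moreover, a global equation does not detect whether each branch can separately empty its counters (Example 4.3).

We overcome the first obstacle by pumping at all leaves of a tree simultaneously. For the second, we use the equation only where all relevant counters are positive. We then show that every target can be obtained from such configurations by ordinary steps of polynomial depth.

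Section 2 defines the model. Section 3 gives a sufficient condition for reachability, which Section 4 turns into a notion of certificate. Section 5 constructs certificates of polynomial height. Section 6 derives the complexity bounds, and Section 7 treats tree languages.

## 2 Preliminaries

**Vectors and trees.** We write $\mathbb R_+$ for the nonnegative reals and compare vectors componentwise. The *support* of $x\in\mathbb R_+^d$ is $\operatorname{supp}(x)=\{i : x(i)>0\}$. Trees are finite and ordered, with at most two children per node. The subtree of a node includes that node. An *inner* node is a node that is not a leaf. The *height* of a tree is the number of nodes on a longest branch. An edge $(n,m)$ goes from the parent $n$ to the child $m$.

**Linear arithmetic.** A *linear formula* is an existential formula over $(\mathbb R,+,<)$ with rational coefficients written in binary. A set is *definable* if it is the set of solutions of such a formula. Satisfiability of linear formulas is in NP [Son85]. For a set $P$ of vectors, let
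$$P^{\le}=\{\alpha g : g\in P,\ 0<\alpha\le 1\},\qquad P^{+}=\{\alpha g : g\in P,\ \alpha>0\}.$$
If $P$ is definable, then so are $P^\le$ and $P^+$: multiply all constant terms of the formula by a new variable $\alpha$, and quantify $\alpha$ over the appropriate range.

**Action trees.** An *action* of arity $k\in\{0,1,2\}$ is a tuple $(a_1,\dots,a_k;b)$ of vectors of $\mathbb R_+^d$. It consumes $a_i$ from its $i$-th argument, adds up what remains, and produces $b$.

An *action tree* has an action of the appropriate arity at each node. We write $b_n$ for the vector produced at $n$, and $a_e$ for the vector that $n$ consumes along an edge $e=(n,m)$. The *effect* and the *value* of $n$ are
$$\Delta_n=b_n-\sum_{e=(n,m)}a_e,\qquad x_n=\sum_{m\text{ in the subtree of }n}\Delta_m .$$
An edge $e=(n,m)$ is *enabled* if $x_m\ge a_e$. If all edges leaving $n$ are enabled, then $x_n\ge b_n\ge 0$.

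**Continuous branching systems.** A *continuous branching system* has a finite set $Q$ of states, a dimension $d$, and finitely many *rules* $(q;q_1,\dots,q_k;P)$. Here $q,q_1,\dots,q_k\in Q$, and $P$ is a set of actions of arity $k$ given by a linear formula.

A *scheme* is an action tree whose nodes also carry rules. A node with rule $(q;q_1,\dots,q_k;P)$ has *state* $q$. Its children must have states $q_1,\dots,q_k$, and its action must belong to $P^+$. The node is *bounded* if its action belongs to $P^\le$. The state and value of a scheme are those of its root.

A *derivation* is a scheme in which all nodes are bounded and all edges are enabled. We write $R_q$ for the set of values of derivations with state $q$. *Reachability* asks whether $x\in R_q$ for a given rational vector $x$. *Coverability* asks whether $R_q$ contains some $y\ge x$, and *state reachability* asks whether $R_q\neq\emptyset$. For a fixed tree of rules these are linear conditions, so it makes no difference whether fractions are real or rational.

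**Example 2.1.** Take one state $q$, a leaf rule that produces $(1,1)$, and a binary rule with the single action $((1,0),(1,0);(3,0))$. From $(u_1,v_1)$ and $(u_2,v_2)$, the binary rule yields $(u_1+u_2+\alpha,\,v_1+v_2)$, where $0<\alpha\le\min(1,u_1,u_2)$. We will see that $(t,1)\in R_q$ for every $t>1$.

Fix a branch of a derivation. If all subtrees hanging from it satisfy $u\le Cv$, with $C\ge1$, then the root satisfies $u\le 2Cv$. So no bounded nesting of long branches yields all of $R_q$.

### 2.1 Branching, extended branching and fork-join systems

A *continuous BVASS* has leaf rules and binary rules with the zero action, and unary rules that add a vector $v\in\mathbb Z^d$. A unary rule has the single action $(v^-;v^+)$, formed by the negative and positive parts of $v$. It therefore maps $x$ to $x+\alpha v$, provided that $\alpha\in(0,1]$ and $x+\alpha v\geq 0$. The discrete semantics is the case $\alpha=1$.

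An EBVASS also has constraints $(i,j,k)$. At a binary node, such a constraint removes the same arbitrary amount from counter $i$ of the left child and counter $j$ of the right child, and adds this amount to counter $k$ [JSD16]. In a *continuous EBVASS* the amounts are real. Thus the set $P$ of a binary rule is the convex cone generated by the actions $(\mathbf e_i,\mathbf e_j;\mathbf e_k)$, where $\mathbf e_i$ denotes a unit vector.

A *fork-join grammar* has productions $X\to v$ with $v\in\mathbb Z^d$, $X\to Y\cdot Z$, and $X\to Y\parallel Z$. Its semantics is the least family of relations $\rho_X\subseteq\mathbb R_+^d\times\mathbb R_+^d$ such that $\rho_X$ contains, for the three kinds of production respectively:

- all nonnegative pairs $(x,x+\alpha v)$ with $\alpha\in(0,1]$;
- the composition of $\rho_Y$ and $\rho_Z$;
- all sums of a pair of $\rho_Y$ and a pair of $\rho_Z$.

So a fork splits the counters and a join adds them up. Without $\parallel$, this is the grammar form of continuous pushdown VASS [BMTZ24].

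**Proposition 2.2.** *From a fork-join grammar, one can construct in polynomial time a continuous branching system of dimension $2d$ such that $R_X=\rho_X$ for every nonterminal $X$.*

*Proof.* The states are the nonterminals. A production $X\to v$ becomes a leaf rule that may produce any nonnegative pair $(x,x+v)$. A production $X\to Y\parallel Z$ becomes a binary rule with the zero action. A production $X\to Y\cdot Z$ becomes a binary rule with $P=\{((0,z),(z,0);0): z\in\mathbb R_+^d\}$. This last rule turns $(x,z)$ and $(z,y)$ into $(x,y)$, so $\rho_X\subseteq R_X$.

Conversely, an immediate induction shows that each $\rho_X$ is closed under adding $(w,w)$ for $w\ge0$. Let $(x_1,y_1)\in\rho_Y$ and $(x_2,y_2)\in\rho_Z$, and let $z\le y_1,x_2$. Add $w=x_2-z$ to the first pair and $w=y_1-z$ to the second. The resulting pairs compose to $(x_1+x_2-z,\,y_1+y_2-z)$, which is the result of the rule. Hence $R_X\subseteq\rho_X$. ∎

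## 3 A sufficient condition for reachability

For a node $n$ of an action tree, let $F_n$ be the union of the sets $\operatorname{supp}(b_m)$ over the subtree of $n$. The tree is *supplied* if $\operatorname{supp}(a_e)\subseteq F_m$ for every edge $e=(n,m)$. In words, every counter consumed along an edge is produced somewhere below it.

If all edges are enabled, then $\operatorname{supp}(x_n)\subseteq F_n$ for every $n$, and so the tree is supplied. In a supplied tree, all effects vanish outside $F_{\mathrm{root}}$.

A *weighting* $c$ multiplies the action of each node $n$ by a number $c_n>0$. The next two statements adapt to trees the forward firing and straight-line arguments of [FH15].

**Lemma 3.1.** *Let $c$ be a weighting of a supplied action tree. There is a weighting $c'$, equal to $c$ on leaves and strictly smaller on inner nodes, under which all edges are enabled and the value of each node $n$ has support $F_n$.*

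*Proof.* We proceed bottom-up, the claim being clear for leaves. Suppose that each child $m$ of $n$ has a value $x'_m\geq0$ with support $F_m$. Since $\operatorname{supp}(a_{(n,m)})\subseteq F_m$, we can choose $c'_n\in(0,c_n)$ so small that each $x'_m-c'_na_{(n,m)}$ is nonnegative with support $F_m$. The value of $n$ is the sum of these vectors and $c'_nb_n$. It has support $F_n$. ∎

**Proposition 3.2.** *Let $\tau$ be a supplied action tree whose nodes $n$ carry states $s_n$, such that the root and all leaves have state $q$. Suppose that:*

1. *the value $x$ of the root is nonnegative and has support $F_{\mathrm{root}}$;*
2. *there is $\lambda_0\in(0,1]$ such that, for every node $n$ and every $\lambda\in(0,\lambda_0]$, if $y_m\in R_{s_m}$ and $y_m\ge\lambda a_{(n,m)}$ for all children $m$ of $n$, then $\sum_m y_m+\lambda\Delta_n\in R_{s_n}$;*
3. *if $\tau$ has a single leaf $\ell$, then $b_\ell\in R_q$.*

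*Then $x\in R_q$.*

*Proof.* Let $I=F_{\mathrm{root}}$. Apply Lemma 3.1 with weight $1$ on leaves and $\lambda_0$ on inner nodes. We obtain a weighting $c'$ whose root value $y$ has support $I$, and
$$x-y=\sum_{n\text{ inner}}\delta_n\Delta_n,\qquad\text{where }\delta_n=1-c'_n\in(0,1).$$
Choose $\mu>0$ with $x(i),y(i)\ge\mu$ for all $i\in I$. Let $\kappa$ be the number of leaves, let $N$ be a large integer, and let $z_j=y+\frac jN(x-y)$. We show that $\kappa^{j-N}z_j\in R_q$ for $j=0,\dots,N$. The case $j=N$ is the proposition.

For $j=0$, use the weighting $\kappa^{-N}c'$. The value of each leaf belongs to $R_q$, by (3) if $\kappa=1$, and by (2) if $\kappa\ge2$ and $N$ is large. All edges are enabled and all inner weights are below $\lambda_0$. Applying (2) bottom-up gives $\kappa^{-N}y\in R_q$.

Assume the claim for some $j<N$. Let $\lambda=\kappa^{j+1-N}\le1$, and let $\kappa_n\ge1$ be the number of leaves in the subtree of $n$. Define
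$$y_n=\lambda\Big(\frac{\kappa_n}{\kappa}z_j+\frac1N\sum_{m}\delta_m\Delta_m\Big),$$
where $m$ ranges over the inner nodes in the subtree of $n$. For a leaf, $y_n=\kappa^{j-N}z_j\in R_q$. For an inner node, $y_n$ is the sum of the vectors of its children and $(\lambda\delta_n/N)\Delta_n$.

To apply (2), we need $\lambda\delta_n/N\le\lambda_0$, which holds for large $N$, and $y_m\ge(\lambda\delta_n/N)a_{(n,m)}$ for every edge $(n,m)$. Outside $I$, both sides of this inequality vanish. On $I$, divide it by $\lambda$. The term $(\kappa_m/\kappa)z_j$ is at least $\mu/\kappa$, while the remaining terms are bounded by $C/N$, with $C$ independent of $j$ and $N$. So, for large $N$, the inequality holds for all $j$. Hence $y_{\mathrm{root}}=\lambda z_{j+1}\in R_q$. ∎

## 4 Accelerated derivations as certificates

Proposition 3.2 lets us omit the enabledness checks in some parts of a scheme. We now make this precise.

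A *region* of a scheme is a nonempty connected set $T$ of nodes. Its *top* is its highest node, and its *bottoms* are its nodes without a child in $T$. An edge from a node of $T$ to a child outside $T$ is a *side edge*, and it leads to a *side subtree*.

If all side edges are enabled, then $T$ induces an action tree $[T]$. This tree keeps the nodes and edges of $T$, and replaces each $b_n$ by
$$b_n+\sum_{e=(n,m)\text{ side edge}}(x_m-a_e).$$
Every node has the same value in $[T]$ as in the scheme.

**Definition 4.1.** A region $T$ is a *block* if:

- its top and all its bottoms have the same state;
- its side edges are enabled, and $[T]$ is supplied;
- the value of its top is nonnegative and has support $F_{\mathrm{top}}$, computed in $[T]$.

A *precertificate* is a scheme with a family of pairwise disjoint blocks, such that every edge that does not lie inside one of these blocks is enabled.

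A node is *repeatable* if, for some block $T$ of the family, it lies in the subtree of the top of $T$ and, when $T$ has a single bottom, not in the subtree of that bottom. A *certificate* is a precertificate in which every node is bounded or repeatable.

Let $\lambda C$ be obtained from $C$ by multiplying all actions by $\lambda>0$. If $C$ is a precertificate, then so is $\lambda C$, and $\lambda C$ is a certificate for all sufficiently small $\lambda$. If $C$ is a certificate, then so is $\lambda C$ for every $\lambda\le1$.

**Proposition 4.2.** *If a certificate has state $q$ and value $x$, then $x\in R_q$.*

*Proof.* We use induction on the number of nodes. If the root is in no block, then it is bounded, its edges are enabled, and the subtrees of its children are certificates. The claim follows.

Otherwise the root is the top of a block $T$, and we apply Proposition 3.2 to $[T]$. Condition (1) holds by the definition of a block.

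For condition (2), let $\lambda$ be small. Then $\lambda C$ is a certificate for every side subtree $C$, so its value is derivable by induction. Moreover, every node $n\in T$ becomes bounded once its action is multiplied by $\lambda$. Apply the rule of $n$, with this action, to the vectors $y_m$ and the scaled side values. The result is $\sum_m y_m+\lambda\Delta_n$, where $\Delta_n$ is the effect in $[T]$.

For condition (3), let $\ell$ be the only bottom. All ancestors of $\ell$ lie in $T$. So a node in the subtree of $\ell$ can only be repeatable through a block inside a side subtree of $\ell$. Thus $\ell$ is bounded and its side subtrees are certificates. By induction, its value belongs to $R_q$. ∎

**Example 4.3.** In Example 2.1, take two leaves of weight $1/2$ below a root of weight $t-1$. The three nodes form a block with value $(t,1)$. Hence $(t,1)\in R_q$ for every $t>1$.

The support condition cannot be dropped. Replace the binary action by $((1,0),(0,1);0)$. Two leaves of weight $1$ below a root of weight $2$ form a supplied tree with value $0$. The continuous Petri net with a transition producing $(1,1)$ and a transition consuming $(1,1)$ does return to $0$. Yet, by induction, every vector of $R_q$ has the form $(u,u)$ with $u>0$.

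## 5 Constructing certificates of polynomial height

This section proves the converse of Proposition 4.2, with a bound that depends neither on the target nor on the numbers in the rules.

**Theorem 5.1.** *Every $x\in R_q$ is the value of a certificate with state $q$ and height at most $(d+1)(4d+3)|Q|^2$.*

Let $H=(4d+3)|Q|$. We show by induction on $j$ that a derivation in which at most $j$ states occur can be replaced by a certificate with the same state and value, and with height at most $j(d+1)H$.

Fix such a derivation, with state $q$ and value $x$. Let $T$ be the set of nodes whose subtree contains a node of state $q$. This is a region whose top and bottoms have state $q$. Its side subtrees do not contain $q$. By induction, we replace them by *side certificates* of height at most $h=(j-1)(d+1)H$. If $j=1$, there are no side subtrees.

Let $\tau=[T]$. From now on, $b_n$ and $\Delta_n$ refer to $\tau$. We record the values of the derivation as fixed labels: $v_n=x_n$ for each node, and $v_e=x_m$ for each edge $e=(n,m)$ of $\tau$. Then
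$$b_n\le v_n,\qquad a_e\le v_e,\qquad \Delta_n=v_n-\sum_{e\text{ leaving }n}v_e. \tag{$*$}$$

If $\tau$ has at least two leaves, call all its nodes *free* and let $x_0=0$. If it has a single leaf $\ell$, call all other nodes *free* and let $x_0=b_\ell$. In both cases, $x-x_0$ is the sum of the effects of the free nodes. Let $W$ be the linear span of these effects. In the first case, all $v_n$ and $v_e$ belong to $W$, since they are sums of effects.

### 5.1 Shortening the tree

A *contraction* replaces the subtree of a node by the subtree of a proper descendant with the same state. All remaining nodes and edges keep their labels, including the edge that is redirected.

**Lemma 5.2.** *Contractions turn $\tau$ into a tree $\sigma$ of height at most $H$ with the following properties.*

1. *The root and leaves of $\sigma$ have state $q$. Moreover, $\sigma$ has a single leaf iff $\tau$ does, and then it is the same leaf.*
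2. *For every edge $e=(n,m)$ of $\sigma$, we have $\operatorname{supp}(v_e)\subseteq F_m$. In particular, $\sigma$ is supplied.*
3. *There are sets $B_n\supseteq\operatorname{supp}(v_n)$ such that $B_{\mathrm{root}}=\operatorname{supp}(x)$, and $B_m=B_n\cup\operatorname{supp}(v_e)$ for every edge $e=(n,m)$ of $\sigma$.*
4. *The effects of the free nodes of $\sigma$ span $W$, and $x$ belongs to*
$$K=\Big\{x_0+\sum_{n\text{ free node of }\sigma}c_n\Delta_n : \text{all }c_n>0\Big\}.$$

*Proof.* Choose a set $M_1$ of at most $d$ free nodes whose effects span $W$. The vector $x-x_0-\frac12\sum_{n\in M_1}\Delta_n$ is a nonnegative combination of effects of free nodes. By Carathéodory's theorem, it is a positive combination of the effects of a set $M_2$ of at most $d$ free nodes. So $x-x_0$ is a combination of the effects of $M_1\cup M_2$ in which all coefficients are positive. Let $M$ consist of $M_1\cup M_2$ and two leaves of $\tau$, or its only leaf. Then $|M|\le 2d+2$.

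Annotate each node $n$ of $\tau$ with its state and three sets:

- the set $F_n$;
- the union $B_n$ of the sets $\operatorname{supp}(v_m)$ over the path from the root to $n$, both included;
- the set $M(n)$ of nodes of $M$ in the subtree of $n$.

These annotations satisfy the relations in (2) and (3). They also satisfy
$$F_n=\operatorname{supp}(b_n)\cup\bigcup_{m}F_m,\qquad M(n)=(M\cap\{n\})\cup\bigcup_m M(m),$$
where $m$ ranges over the children of $n$.

As long as some node has the same annotation as one of its proper descendants, contract them. This preserves all the relations above, as well as the annotation of the root. In particular, $F_n$ and $M(n)$ keep their meaning in the new tree, and no node of $M$ is lost. Let $\sigma$ be the final tree. It satisfies (1)–(3).

Going down a branch, $F_n$ and $M(n)$ can only shrink, and $B_n$ can only grow. So the triple of sets changes at most $4d+2$ times. As the annotations on a branch of $\sigma$ are distinct, its height is at most $H$.

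Finally, $\sigma$ contains $M_1\cup M_2$. Give each of its other free nodes a small coefficient $\varepsilon>0$. Since the effects of $M_1$ span $W$, we can compensate by changing the coefficients on $M_1$ by $O(\varepsilon)$. This proves (4). ∎

Property (4) has two consequences.

- If $y\in K$ and $w\in W$, then $y+\varepsilon w\in K$ for all sufficiently small $\varepsilon$.
- If $\sigma$ has at least two leaves, then $K$ is closed under multiplication by positive scalars.

Let $I$ be the set $F_{\mathrm{root}}$ of $\sigma$. All vectors of $K$ vanish outside $I$.

### 5.2 Enlarging the support

To *place* a node $n$ of $\sigma$ *with weight* $\lambda>0$ means to create a node with the rule of $n$ and $\lambda$ times its action in the original derivation, and to attach the side certificates of $n$, scaled by $\lambda$. This leaves one open slot for each edge $e$ of $\sigma$ leaving $n$.

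Suppose that we fill the slots with precertificates of the right states and with values $y_e\ge\lambda a_e$. The result is a precertificate with value $\sum_e y_e+\lambda\Delta_n$. It is a certificate if $\lambda\le1$ and the slots are filled with certificates.

**Lemma 5.3.** *Let $y\in K$ be nonnegative, and suppose that $B=\operatorname{supp}(y)$ contains $\operatorname{supp}(x)$. Then $y$ is the value of a certificate with state $q$ and height at most $(|I\setminus B|+1)H+h$.*

*Proof.* We use induction on $|I\setminus B|$.

Suppose that $B=I$, and write $y=x_0+\sum_n c_n\Delta_n$ as in the definition of $K$. Place each free node $n$ of $\sigma$ with weight $c_n$. If $\sigma$ has a single leaf, place it with weight $1$. The placed nodes form a region whose induced action tree is a weighting of $\sigma$, with root value $y$. So they form a block. The only nodes that this block does not make repeatable are the single leaf, if there is one, and the nodes of its side certificates. These were not scaled. Hence we have a certificate, of height at most $H+h$.

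Now suppose that $B\ne I$. Call a node $n$ of $\sigma$ *rich* if $B_n\not\subseteq B$. Call it *live* if its subtree contains a rich node, and *dead* otherwise. Children of rich nodes are rich. So every live inner node has a live child, and every live leaf is rich. Some $b_n$ is positive on a counter outside $B$. Since $b_n\le v_n$, this node $n$ is rich, and so the root is live.

*Dead children.* Let $e=(n,m)$ with $n$ live and $m$ dead. Then $n$ has two children, so $\sigma$ has at least two leaves and all nodes are free. Every node $k$ in the subtree of $m$ satisfies $\operatorname{supp}(b_k)\subseteq B_k\subseteq B$. Hence $F_m\subseteq B$.

Apply Lemma 3.1 to the subtree of $m$, and place its nodes with the resulting weights. We obtain a precertificate $U_e$ whose value $u_e$ belongs to $W$ and has support $F_m$. Since $\operatorname{supp}(v_e)\subseteq F_m$, we can scale $U_e$ so that $u_e\ge v_e$.

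*Live nodes.* Going top-down from $y_{\mathrm{root}}=y$, we assign to each live node $n$ a vector $y_n$ such that
$$y_n\in K,\qquad y_n\ge0,\qquad \operatorname{supp}(y_n)\supseteq B\cup B_n. \tag{$**$}$$
Let $n$ be a live inner node with $k\in\{1,2\}$ live children. For a small $\varepsilon\in(0,1]$, let
$$r=y_n-\varepsilon v_n-\varepsilon\sum_{e\text{ to a dead child}}(u_e-v_e),$$
and let $y_m=r/k+\varepsilon v_e$ for each edge $e=(n,m)$ to a live child.

The vectors subtracted from $y_n$ are supported in $B\cup B_n$. So, for small $\varepsilon$, the vector $r$ is nonnegative and has the same support as $y_n$. Hence $y_m\ge0$, and its support contains $B\cup B_n\cup\operatorname{supp}(v_e)=B\cup B_m$.

If $\sigma$ has at least two leaves, then $y_m=y_n/k+\varepsilon w$ for some $w\in W$ that does not depend on $\varepsilon$. If $\sigma$ has a single leaf, then $y_m=y_n-\varepsilon\Delta_n$ by $(*)$, and $\Delta_n\in W$. In both cases $y_m\in K$ for small $\varepsilon$, so $(**)$ holds for $m$. We also take $\varepsilon$ small enough for each $\varepsilon U_e$ to be a certificate.

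*Assembling the certificate.* We build, bottom-up, a certificate with value $y_n$ for each live node $n$. A live leaf has state $q$ and is rich, so the support of its vector strictly contains $B$. The induction hypothesis provides its certificate.

For a live inner node $n$, place $n$ with the weight $\varepsilon$ chosen above. Fill the slot of a live child $m$ with the certificate for $y_m$, and the slot of a dead child with $\varepsilon U_e$. Each slot receives a value at least $\varepsilon v_e\ge\varepsilon a_e$. By $(*)$, the resulting certificate has value
$$r+\varepsilon\sum_{e\text{ to a live child}}v_e+\varepsilon\sum_{e\text{ to a dead child}}u_e+\varepsilon\Delta_n=y_n .$$

A branch of the final certificate follows at most $H$ nodes of $\sigma$. It may then enter a side certificate, or the certificate of a live leaf. Both have height at most $|I\setminus B|\cdot H+h$, which gives the bound. ∎

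*Proof of Theorem 5.1.* Lemma 5.3 with $y=x$ gives a certificate of height at most $(d+1)H+h=j(d+1)H$. This completes the induction on $j$, and the theorem is the case $j=|Q|$. ∎

## 6 Continuous reachability is NEXPTIME-complete

### 6.1 The upper bound

**Theorem 6.1.** *For every continuous branching system, the sets $R_q$ are effectively definable. Given also a state $q$ and a definable set $X$, deciding whether $R_q\cap X\neq\emptyset$ is in NEXPTIME.*

*Proof.* A *shape* consists of two things:

- a tree of rules with matching states, with root state $q$ and height at most $(d+1)(4d+3)|Q|^2$;
- a family of pairwise disjoint regions, in each of which the top and the bottoms have the same state.

There are finitely many shapes, each of at most exponential size. A shape determines which nodes are repeatable.

Fix a shape and introduce variables for all actions. Require the action of a repeatable node to lie in $P^+$, and every other action to lie in $P^\le$. The values, and the vectors $b_n$ of the induced action trees, are linear expressions in these variables. The remaining conditions of Definition 4.1 are thus Boolean combinations of linear inequalities. For instance, "$i\in F_m$" is a disjunction of inequalities $b_k(i)>0$.

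We obtain a linear formula that defines the values of the certificates of this shape. Its size is polynomial in the sizes of the shape and the system. By Proposition 4.2 and Theorem 5.1, the disjunction over all shapes defines $R_q$. To decide whether $R_q$ meets $X$, guess a shape, conjoin its formula with that of $X$, and run the NP procedure for satisfiability. ∎

The first-order theory of $(\mathbb R,+,<)$ is decidable, which gives the following consequence. Under the discrete semantics, equality is undecidable even without branching [Hac76].

**Corollary 6.2.** *Boundedness, inclusion and equality of reachability sets are decidable for continuous branching systems.*

### 6.2 Hardness of reachability and coverability

We borrow two devices from [BMTZ24]: complementary counters, and a controlling counter that forces selected rules to fire fully. There, a stack counts the steps of a sequential computation. Here, counters hold a *pair* of configurations, and branching composes such pairs.

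**Theorem 6.3.** *Reachability and coverability in continuous BVASS are NEXPTIME-hard. This holds in dimension $10$, with updates in $[-8,8]$ and a target written in binary. It also holds in unbounded dimension with all numbers written in unary.*

*Proof.* Consider a nondeterministic machine with two stacks over the alphabet $\{1,3\}$. Each instruction changes the control state, and pushes a symbol, pops a given symbol, or does nothing. Given $n$ in unary, it is NEXPTIME-hard to decide whether the machine can go from $s_0$ to $s_f$ in exactly $2^n$ steps, starting and ending with empty stacks. Indeed, it can write down an input, simulate a Turing machine with linear overhead, empty its stacks upon acceptance, and then idle.

*Encoding the stacks.* Encode the empty stack by $0$. If $w$ has code $u$, encode $\delta w$ by $(\delta+u)/4$. Codes lie in $[0,1)$, and a code lies in $[\delta/4,(\delta+1)/4]$ iff the top symbol is $\delta$.

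Associate with each instruction $\iota$ a relation $\rho_\iota$ on $[0,1]^2$. Pushing $\delta$ on the first stack relates $(u,v)$ to $((\delta+u)/4,v)$, and popping $\delta$ is the converse relation. The second stack is symmetric, and doing nothing is the identity. If $z$ encodes two stacks, then $(z,z')\in\rho_\iota$ iff $\iota$ is executable and $z'$ encodes the result. Each $\rho_\iota$ is the convex hull of four points with coordinates in $\frac14\mathbb Z$.

Define $\varphi(u,v)=4\,(u,\,v,\,2-u-v)$ and $\bar\varphi(z)=(8,8,8)-\varphi(z)$. Both maps are affine, injective, and nonnegative on $[0,1]^2$. The coordinates of $\varphi(z)$ sum to $8$, and those of $\bar\varphi(z)$ sum to $16$.

*The system.* There are three groups $\mathit{In}$, $\mathit{Out}$ and $\mathit{Mid}$ of three counters each, and a controlling counter $c$. Some rules are *controlled*, meaning that they also add $1$ to $c$. The main states are $[k,s,s']$, for $0\le k\le n$ and control states $s,s'$.

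- For each instruction $\iota$ from $s$ to $s'$, start from a leaf and enter a state $\iota$ by a controlled rule that adds $1$ to $\mathit{Mid}_1$. For each of the four points $(z,z')$ of $\rho_\iota$, a loop at $\iota$ moves $1$ from $\mathit{Mid}_1$ to $\mathit{Mid}_2$, and adds $\bar\varphi(z)$ to $\mathit{In}$ and $\varphi(z')$ to $\mathit{Out}$. A controlled rule subtracts $1$ from $\mathit{Mid}_2$ and enters $[0,s,s']$.
- For $k<n$, one can pass from $[k,s,s']$ to a left copy or a right copy of this state. For each $i$, the left copy has a loop that moves $1$ from $\mathit{Out}_i$ to $\mathit{Mid}_i$, and the right copy has a loop that moves $1$ from $\mathit{In}_i$ to $\mathit{Mid}_i$.
- A binary rule joins the left copy of $[k,s,s']$ and the right copy of $[k,s',s'']$. It is followed by a controlled rule that subtracts $(8,8,8)$ from $\mathit{Mid}$ and enters $[k+1,s,s'']$.
- A controlled rule leads from $[n,s_0,s_f]$ to a state $\mathit{fin}$. It subtracts $\bar\varphi(0,0)$ from $\mathit{In}$ and $\varphi(0,0)$ from $\mathit{Out}$.

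The target has state $\mathit{fin}$, value $3\cdot2^n$ in $c$, and $0$ elsewhere.

*Correctness.* Every derivation with state $[k,s,s']$ has exactly $3\cdot 2^k-1$ controlled nodes. So every derivation with state $\mathit{fin}$ has $3\cdot2^n$ of them, and it covers the target iff they all fire with fraction $1$. Call a derivation *exact* if all its controlled nodes fire with fraction $1$.

We claim that the exact derivations with state $[k,s,s']$ yield precisely the vectors
$$(\mathit{In},\mathit{Out},\mathit{Mid})=(\bar\varphi(z),\varphi(z'),0)$$
such that $(s,z)$ leads to $(s',z')$ by $2^k$ steps of the relations $\rho_\iota$.

For $k=0$, the two controlled rules force the fractions of the loops to sum to $1$. We therefore obtain exactly the convex combinations of the four points.

For the induction step, let the two sides yield $(\bar\varphi(z),\varphi(z'),0)$ and $(\bar\varphi(w),\varphi(w'),0)$. The loops move arbitrary nonnegative vectors $p\le\varphi(z')$ and $p'\le\bar\varphi(w)$ to $\mathit{Mid}$. The controlled rule requires $p+p'\ge(8,8,8)$, while the coordinates of $p+p'$ sum to at most $24$. So it can fire fully iff $p=\varphi(z')$, $p'=\bar\varphi(w)$ and $z'=w$. The result is then $(\bar\varphi(z),\varphi(w'),0)$, which proves the claim.

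Comparing coordinate sums again, the last rule can fire fully iff $z=z'=(0,0)$, and it then yields exactly the target. Thus the target is reachable iff it is coverable iff the machine has the required run.

For the unary version, let $c_0=c$ and add counters $c_1,\dots,c_n$. For each $i\geq1$, add a loop at $\mathit{fin}$ that subtracts $2$ from $c_{i-1}$ and adds $1$ to $c_i$. These loops preserve $\sum_i2^ic_i$. So we may replace the target by the vector with $3$ in $c_n$ and $0$ elsewhere. ∎

Hence reachability and coverability are NEXPTIME-complete for continuous BVASS and for continuous EBVASS. The same holds for fork-join grammars, by Proposition 2.2, Theorem 6.1 and the lower bound of [BMTZ24].

### 6.3 State reachability

**Proposition 6.4.** *State reachability is in PSPACE for continuous branching systems, and PSPACE-hard for continuous BVASS.*

*Proof.* By Lemma 3.1 and scaling, $R_q\neq\emptyset$ iff there is a supplied scheme with state $q$. Contracting nodes with the same state and the same set $F_n$ reduces its height to at most $(d+1)|Q|$.

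We guess such a scheme depth-first. For a pair $(p,F)$, guess a rule $(p;p_1,\dots,p_k;P)$, the supports $A_1,\dots,A_k,A$ of the components of an action of $P$, and sets $F_i\supseteq A_i$ with $F=A\cup\bigcup_iF_i$. Check in NP that such an action exists, and recurse on each $(p_i,F_i)$. This takes polynomial space.

For hardness, take a formula $\mathsf Q_1X_1\cdots\mathsf Q_nX_n\,\psi$ with $\psi$ in CNF. Use states $(k,s)$ and counters $c(\ell,k,s)$, for literals $\ell$, levels $0\le k\le n$ and sides $s\in\{0,1\}$. The state $(k,s)$ is obtained by the following chain of rules.

- If $k=n$, start from a leaf. For each variable, choose one of its literals $\ell$ and increment $c(\ell,n,s)$. Then, for each clause, decrement $c(\ell,n,s)$ for one of its literals $\ell$.
- If $X_{k+1}$ is existential, start from $(k+1,0)$. For each $i\le k$, choose a literal $\ell$ of $X_i$, decrement $c(\ell,k+1,0)$ and increment $c(\ell,k,s)$.
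- If $X_{k+1}$ is universal, join $(k+1,0)$ and $(k+1,1)$. Decrement $c(X_{k+1},k+1,0)$ and $c(\neg X_{k+1},k+1,1)$. Continue as in the existential case, but decrement both $c(\ell,k+1,0)$ and $c(\ell,k+1,1)$.

The chain leading to $(k,s)$ chooses an assignment to $X_1,\dots,X_k$. It can decrement a counter of level $k+1$ only if the corresponding child chose that literal. By downward induction on $k$, the assignments chosen by supplied schemes are exactly those that satisfy $\mathsf Q_{k+1}X_{k+1}\cdots\mathsf Q_nX_n\,\psi$. So $(0,0)$ is reachable iff the formula is true. ∎

## 7 Tree languages of continuous counters

So far, the trees of operations were generated by a finite control. To allow more general control, we now study the set of all trees that can evaluate to a target.

Fix a system with a single state in which the set $P_r$ of every rule $r$ is convex. All the rules of Section 2.1 have convex sets. We view the rules as a ranked alphabet $\Sigma$. For a definable set $X$, let $L(X)$ be the set of trees over $\Sigma$ that can be equipped with actions so as to form a derivation with value in $X$.

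We use first-order logic with a predicate for each letter, and predicates $n\prec_i m$ stating that $m$ lies in the subtree of the $i$-th child of $n$. A $\Pi_2$ sentence has quantifier prefix $\forall^*\exists^*$.

**Theorem 7.1.** *One can compute a $\Pi_2$ sentence that defines $L(X)$. In particular, $L(X)$ is an effectively regular tree language.*

*Proof.* A definable set is effectively a finite union of convex definable sets, and $\Pi_2$ is closed under disjunction. So we may assume that $X$ is convex.

*Reducing to one node.* A *weak derivation* is defined like a derivation, except that any node may also carry the zero action. A *pointed tree* $(t,n)$ is a tree over $\Sigma$ with a distinguished node. Let $U$ be the set of pointed trees $(t,n)$ such that $t$ carries a weak derivation with value in $X$ whose action at $n$ lies in $P_r^\le$, where $r$ is the letter of $n$. We claim that
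$$t\in L(X)\iff (t,n)\in U\text{ for every node }n\text{ of }t. \tag{$\dagger$}$$

The implication from left to right is clear. For the converse we average, as is done in [FH15, BE24] to obtain solutions of maximal support. Take one weak derivation for each node of $t$, and form their average. Its edges are enabled, and its value lies in $X$. At each node we have averaged elements of $P_r^\le\cup\{0\}$, at least one of which lies in $P_r^\le$. Since $P_r$ is convex, the result lies in $P_r^\le$.

*The set $U$ is upward closed.* Write $(s,m)\sqsubseteq(t,n)$ if there is a map $f$ from the nodes of $s$ to those of $t$ that preserves the letters and the relations $\prec_i$, and satisfies $f(m)=n$. This is homeomorphic embedding, with the distinguished node recorded in its letter. By Kruskal's theorem [Kru60], every infinite sequence of pointed trees contains an element that embeds into a later one.

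Let $(s,m)\in U$, and let $f$ be such a map. Move the action of each node $k$ of $s$ to $f(k)$, and give the zero action to all other nodes of $t$. The $i$-th child of $f(k)$ then has the same value as the $i$-th child of $k$, so the edges leaving $f(k)$ are enabled. All other edges consume nothing, and are enabled by bottom-up induction. The value of the root is unchanged. Hence $(t,n)\in U$.

*Computing a basis.* We follow the method of Valk and Jantzen [VJ85]. Maintain a finite set $M\subseteq U$, initially empty. The pointed trees into which no element of $M$ embeds form an effectively regular language. Take a bottom-up automaton for it.

Turn each transition that reads a letter $r$ into a rule. Its set of actions is $P_r$ if it reads the distinguished node, and $P_r\cup\{0\}$ otherwise. Applied to this system, Theorem 6.1 decides whether the language meets $U$. If it does, find an element of the intersection by enumeration, and add it to $M$. This is effective, as membership in $U$ amounts to satisfiability of a linear formula.

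By Kruskal's theorem, this process stops. At that point, $U$ is the upward closure of $M$. For each $(s,m)\in M$, the condition $(s,m)\sqsubseteq(t,n)$ is expressed by an existential formula $\psi_{s,m}(n)$. By $(\dagger)$, the sentence $\forall n\,\bigvee_{(s,m)\in M}\psi_{s,m}(n)$ defines $L(X)$. ∎

**Corollary 7.2.** *Let $\mathcal C$ be a class of tree languages for which nonemptiness of the intersection with a regular tree language is decidable. Given $L\in\mathcal C$ over $\Sigma$ and a definable set $X$, it is decidable whether $L\cap L(X)\ne\emptyset$.*

This applies, for example, to the languages of finite trees generated by nondeterministic higher-order recursion schemes, by the decidability of MSO model checking for recursion schemes [Ong06].

**Remark 7.3.** The main theorem of [BHMTZ25] states that, for a finite set $\Sigma\subseteq\mathbb Z^d$ and nonnegative rational vectors $x$ and $y$, the words that lead continuously from $x$ to $y$ form an effectively regular language. To recover it, add one counter and a leaf letter that produces $(x,1)$, and take $X=\{(y,1)\}$. The new counter forces the leaf to fire fully. Theorem 7.1 shows in addition that these languages are $\Pi_2$-definable, and hence star-free.

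## 8 Conclusion

Continuous reachability is NEXPTIME-complete for BVASS, for EBVASS and for fork-join grammars. It thus gives an overapproximation of elementary complexity that keeps the counters nonnegative in every branch, and whose reachability sets are definable in linear arithmetic. The regularity of continuous counters also carries over from words to trees.

These results leave the discrete problems of [BLS26] open. We have also not tried to minimize the number of counters in Theorem 6.3. Finally, our proof of Theorem 7.1 gives no explicit bound on the size of the resulting automata, which is non-elementary in the worst case already for words [BHMTZ25].
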